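# A short proof of the Dirichlet problem without the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt and ter Elst proved that the Dirichlet problem with continuous boundary data is well posed on every bounded Wiener regular set for a divergence form elliptic operator with lower order terms, provided that $0$ is not a Dirichlet eigenvalue. We give a proof of about one page. It starts from the same classical theorem as theirs and applies the Fredholm alternative once, in $L^p$ with $d<p<\infty$. In a separate section we remove their assumption that the drift is real.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set with boundary $\Gamma$. Throughout, $\Omega$ is *Wiener regular*: every $\varphi\in C(\Gamma)$ has a continuous extension to $\overline\Omega$ that is harmonic in $\Omega$. Put
$$X=C(\overline\Omega)\cap H^1_{\rm loc}(\Omega),\qquad X_0=\{u\in X: u|_\Gamma=0\}.$$
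Functions are complex valued unless stated otherwise, function spaces are over $\Omega$, and $\xi\cdot\zeta=\sum_k\xi_k\zeta_k$.

Let $a\in L^\infty(\Omega;\mathbb R^{d\times d})$, not necessarily symmetric, satisfy $\operatorname{Re}(a\xi\cdot\bar\xi)\ge\mu|\xi|^2$ for all $\xi\in\mathbb C^d$, where $\mu>0$. Let $b,c\in L^\infty(\Omega;\mathbb C^d)$ and $c_0\in L^\infty(\Omega;\mathbb C)$. For $u\in H^1_{\rm loc}$ define the distribution
$$Au=-\operatorname{div}(a\nabla u+bu)+c\cdot\nabla u+c_0u .$$
The spectral hypothesis is
$$u\in H^1_0\ \text{ and }\ Au=0\quad\Longrightarrow\quad u=0. \tag{S}$$
The Dirichlet realisation $A^D$ of $A$ in $L^2$ has compact resolvent, so (S) is the same as $0\notin\sigma(A^D)$.

**Theorem 1** (Arendt and ter Elst [AE, Theorem 1.1]). *Assume (S), and let $c$ be real valued. Then for every $\varphi\in C(\Gamma)$ there is a unique $u\in X$ with $Au=0$ and $u|_\Gamma=\varphi$. Moreover, $\|u\|_\infty\le C\|\varphi\|_\infty$ with $C$ independent of $\varphi$.*

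### Previous work

The pure second order case goes back to Littman, Stampacchia and Weinberger [LSW]. Stampacchia [St, Théorème 10.2] added real lower order terms under a sign condition, which in Gilbarg and Trudinger [GT, Theorem 8.31] takes the form $c_0-\operatorname{div}b\ge0$. This condition yields the maximum principle. The content of Theorem 1 is that it can be replaced by (S), and that $b$ and $c_0$ can be complex. I know of two proofs.

* The original proof [AE, Section 2] starts from the classical theorem and passes through twelve auxiliary statements. It constructs variational solutions for smooth boundary data. It proves $L^p$–$L^q$ estimates, uniform in a large spectral parameter, using Sobolev embedding, Gaussian heat kernel bounds and interpolation. It then runs two bootstrap iterations and removes the parameter. Finally it reaches continuous data by the Stone–Weierstrass theorem and a Caccioppoli inequality.
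* Arendt, ter Elst and Sauter [AES, Sections 2–3] obtain a second proof from their theory of Perron solutions on arbitrary bounded open sets. It retains the $L^p$–$L^q$ estimates and the approximation of boundary data, and then identifies the regular boundary points of $A$ with those of the Laplacian.

### What is new

The first contribution is the proof of Theorem 1 in Section 3. We rewrite the Dirichlet problem as $u+Ku=h$ and solve this equation in $L^p$, with $d<p<\infty$. Because $p<\infty$, compactness of $K$ follows from Rellich's theorem, with no need for a modulus of continuity. Because $p>d$, every solution is automatically continuous on $\overline\Omega$.

Existence, uniqueness and the estimate are thus obtained together. The heat kernel bounds, operator interpolation, large parameter, bootstrap iterations, variational solutions for $A$ and approximation of boundary data all drop out. Apart from the classical theorem in Section 2, we use only elementary Sobolev space calculus, Rellich's theorem, the closed graph theorem and the Fredholm alternative. Each of these is also used in [AE].

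The operator $K$ is essentially the operator $R_\lambda$ of [AE, Lemma 2.7]. There it serves to improve, step by step, the integrability of a solution constructed by other means. Treating lower order terms as a compact perturbation is standard in $H^1_0$; see [GT, Section 8.2]. The saving here comes from doing so in $L^p$.

The second contribution is a stronger theorem.

**Theorem 2.** *Theorem 1 holds for every $c\in L^\infty(\Omega;\mathbb C^d)$.*

In [AES, Remark 1.7] the case $\operatorname{Im}c\in W^{1,\infty}$ is handled by integration by parts, and it is left open whether bounded complex $c$ can be allowed in the results of that paper. Theorem 2, which to my knowledge is new, settles this for well-posedness on Wiener regular sets. I make no claim about irregular sets. The proof is in Section 4, which is not needed for Theorem 1.

## 2. The classical theorem

Fix $p\in(d,\infty)$. For a constant $\lambda\ge0$ write $A=B+N$, where
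$$Bu=-\operatorname{div}(a\nabla u)+c\cdot\nabla u+\lambda u,\qquad Nu=(c_0-\lambda)u-\operatorname{div}(bu).$$
For Theorem 1 any $\lambda\ge0$ will do, for example $\lambda=0$. Note that $Nv$ is a distribution for every $v\in L^p$.

The following is the only result on elliptic equations that we quote.

**Theorem C** ([GT, Theorems 8.31 and 8.1]). *Let $c$ be real valued and $\lambda\ge0$.*

**(C1)** *For all $\varphi\in C(\Gamma)$, $f_0\in L^{p/2}$ and $f\in (L^p)^d$ there is a unique $u\in X$ with*
$$Bu=f_0-\operatorname{div}f,\qquad u|_\Gamma=\varphi .$$

**(C2)** *If $u\in X$ is real valued and $Bu\le0$, then $u\le\max_\Gamma u^+$.*

This concerns only real operators that satisfy the maximum principle. It is also the starting point of [AE]; see the introduction and the proofs of Proposition 2.4 and Lemma 2.8 there. Complex data in (C1) are split into real and imaginary parts. Statement (C2) is the weak maximum principle, applied on relatively compact open subsets exhausting $\Omega$.

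Applying (C2) to $\operatorname{Re}(e^{i\theta}h)$ for all $\theta\in\mathbb R$ gives
$$\|h\|_\infty\le\max_\Gamma|h|\qquad\text{if } h\in X \text{ and } Bh=0. \tag{1}$$

## 3. Proof of Theorem 1

To use (S), we need to know that solutions vanishing on $\Gamma$ lie in $H^1_0$. This is a known truncation argument ([AB, Lemma 4.2], [AE, Lemma 2.2]). We need it only for the real operator $B$, where it takes a few lines.

**Lemma 3.** *Let $c$ be real valued. If $w\in X_0$ and $Bw=f_0-\operatorname{div}f$ with $f_0\in L^2$ and $f\in(L^2)^d$, then $w\in H^1_0$.*

*Proof.* We may assume that $w,f_0,f$ are real. For $\varepsilon>0$ the function $w_\varepsilon=(w-\varepsilon)^+$ has compact support in $\Omega$. It therefore belongs to $H^1_0$ and is an admissible test function. We have $\nabla w_\varepsilon=\mathbf 1_{\{w>\varepsilon\}}\nabla w$, $\ 0\le w_\varepsilon\le|w|$ and $\lambda ww_\varepsilon\ge0$. Hence
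$$\mu\|\nabla w_\varepsilon\|_2^2\le\int_\Omega \big(f_0w_\varepsilon+(f-w_\varepsilon c)\cdot\nabla w_\varepsilon\big)
\le\|f_0\|_2\|w\|_2+\big(\|f\|_2+\|c\|_\infty\|w\|_2\big)\|\nabla w_\varepsilon\|_2 .$$
So $(w_\varepsilon)$ is bounded in $H^1_0$. It converges uniformly to $w^+$ as $\varepsilon\downarrow0$, so $w^+\in H^1_0$ by weak compactness. The same argument applies to $-w$. ∎

*Proof of Theorem 1.* Let $E$ be the Banach space $X_0\cap H^1_0$ with norm $\|w\|_\infty+\|w\|_{H^1}$. For $v\in L^p$, (C1) gives a unique $Kv\in X_0$ with
$$B(Kv)=Nv .$$
By Lemma 3, $K$ is a linear map from $L^p$ into $E$. By its definition,
$$Au=B(u+Ku)\quad\text{and}\quad u|_\Gamma=(u+Ku)|_\Gamma\qquad\text{for all }u\in X. \tag{2}$$

**Step 1: $K$ is compact on $L^p$.** If $v_n\to v$ in $L^p$ and $Kv_n\to w$ in $E$, then passing to the limit in distributions gives $Bw=Nv$, so $w=Kv$. By the closed graph theorem, $K:L^p\to E$ is bounded.

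The inclusion $E\hookrightarrow L^p$ is compact. Indeed, $H^1_0\hookrightarrow L^2$ is compact by Rellich's theorem, and $\|w\|_p^p\le\|w\|_\infty^{p-2}\|w\|_2^2$.

**Step 2: $I+K$ is invertible on $L^p$.** Suppose $v+Kv=0$. Then $v=-Kv\in X\cap H^1_0$, and $Av=0$ by (2). So $v=0$ by (S). By the Fredholm alternative, $I+K$ has a bounded inverse on $L^p$.

**Step 3: conclusion.** Given $\varphi\in C(\Gamma)$, let $h\in X$ be the unique solution of $Bh=0$, $h|_\Gamma=\varphi$. By (2), a function $u\in X$ satisfies $Au=0$ and $u|_\Gamma=\varphi$ if and only if
$$u+Ku=h .$$
By Step 2 this equation has exactly one solution $u\in L^p$. That solution lies in $X$, because $u=h-Ku$. Finally, by (1),
$$\|u\|_\infty\le\|h\|_\infty+\|K(I+K)^{-1}h\|_\infty\le\Big(1+|\Omega|^{1/p}\,\|K(I+K)^{-1}\|_{L^p\to E}\Big)\|\varphi\|_\infty .\qquad∎$$

**Remark.** In Step 3 one may instead take the solution $h$ of $Bh=f_0-\operatorname{div}f$, $h|_\Gamma=\varphi$, with data as in (C1). This gives unique solvability in $X$ of $Au=f_0-\operatorname{div}f$, $u|_\Gamma=\varphi$, which is [AE, Theorem 2.13].

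## 4. Complex drift: proof of Theorem 2

The proof of Theorem 1 used that $c$ is real only through the following three properties of $B$. So Theorem 2 follows from the next proposition by the same three steps.

**Proposition 4.** *Let $c\in L^\infty(\Omega;\mathbb C^d)$ and $\lambda>\|c\|_\infty^2/\mu$. Then:*

1. *the estimate (1) holds;*
2. *the statement (C1) holds;*
3. *the solution in (C1) belongs to $H^1_0$ if $\varphi=0$ and $f_0\in L^p$.*

Write $L=-\operatorname{div}(a\nabla\,\cdot\,)$. In this section Theorem C and Lemma 3 are applied only to $L$ and $L+\lambda$. We add the drift by a Neumann series. The gradients of the terms need not lie in $L^2(\Omega)$, so we measure them by bounded supersolutions, in the spirit of the familiar identity $\Delta|h|^2=2|\nabla h|^2$ for harmonic $h$.

Differential inequalities are meant in the sense of distributions. By mollification, those below may be tested with any nonnegative, continuous, compactly supported $H^1$ function.

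Call $s$ a *majorant* of a function or vector field $g\in L^2_{\rm loc}$ if
$$s\in X,\qquad s\ge0,\qquad |g|^2\le Ls .$$

**Lemma 5.** *Let $s$ be a majorant of $g$.*

(a) *For real $\eta\in C_c^\infty(\Omega)$ we have $\|\eta g\|_2^2\le4\mu^{-1}\|a\|_\infty^2\|s\|_\infty\|\nabla\eta\|_2^2$.*

(b) *If $g$ is scalar, there is $v\in X_0$ with $(L+\lambda)v=g$.*

*Proof.* (a) Let $m>\|s\|_\infty$. Testing $|g|^2\le Ls$ with $\eta^2(2m-s)\ge m\eta^2$ gives
$$m\|\eta g\|_2^2\le4m\|a\|_\infty\|\nabla\eta\|_2\|\eta\nabla s\|_2-\mu\|\eta\nabla s\|_2^2\le4\mu^{-1}m^2\|a\|_\infty^2\|\nabla\eta\|_2^2 .$$
Divide by $m$ and let $m\downarrow\|s\|_\infty$.

(b) We may assume that $g$ is real. Put $g_n=g\mathbf 1_{\{|g|\le n\}}$. By (C1) there is a real $v_n\in X_0$ with $(L+\lambda)v_n=g_n$. For $k\ge n$,
$$|g_k-g_n|\le|g|^2/n\le(L+\lambda)(s/n).$$
Put $z=v_k-v_n$. Then (C2), applied to $\pm z-s/n$, gives $|z|\le s/n$. Thus $(v_n)$ converges uniformly on $\overline\Omega$. Testing the equation for $z$ with $\eta^2z$, for real $\eta\in C_c^\infty(\Omega)$, gives
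$$\mu\|\eta\nabla z\|_2^2\le\|z\|_\infty\big(2\|a\|_\infty\|\nabla\eta\|_2\|\eta\nabla z\|_2+\|\eta^2g\|_1\big).$$
Hence $(v_n)$ also converges in $H^1_{\rm loc}$, and its limit is the required $v$. ∎

*Proof of Proposition 4.* Suppose that $v\in X$ and $(L+\lambda)v=g-\operatorname{div}f$, with $g$ and $f$ locally square integrable. Then $|v|^2\in X$. Test the equation with $\eta\bar v$, where $0\le\eta\in C_c^\infty(\Omega)$, and take twice the real part. Since $a$ is real and $\nabla|v|^2=2\operatorname{Re}(\bar v\nabla v)$, we obtain
$$L|v|^2+2\mu|\nabla v|^2+2\lambda|v|^2\le2|g||v|+2|f||\nabla v|-2\operatorname{div}\operatorname{Re}(\bar vf). \tag{3}$$
We have $2|g||v|\le2\lambda|v|^2+|g|^2/(2\lambda)$. So, by the choice of $\lambda$, for $v,w\in X$,
$$(L+\lambda)v=-c\cdot\nabla w\quad\Longrightarrow\quad L|v|^2+2\mu|\nabla v|^2\le\tfrac\mu2|\nabla w|^2. \tag{4}$$

**The estimate (1) and uniqueness.** If $h\in X$ and $Bh=0$, then (4) with $v=w=h$ gives $L|h|^2\le0$. Now (C2) yields (1), and hence uniqueness in (C1).

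**Existence.** Let $u_0\in X$ solve $(L+\lambda)u_0=f_0-\operatorname{div}f$, $u_0|_\Gamma=\varphi$. By (3) and Young's inequality,
$$L|u_0|^2+\mu|\nabla u_0|^2\le\big(2|f_0u_0|+\mu^{-1}|f|^2\big)-2\operatorname{div}\operatorname{Re}(\bar u_0f).$$
The bracket lies in $L^{p/2}$, and $\bar u_0f\in(L^p)^d$. By (C1) for $L$, the right side equals $Lt$ for some real $t\in X_0$. Adding a large constant to $(t-|u_0|^2)/\mu$ gives a majorant $s_0$ of $\nabla u_0$.

Suppose that $u_n\in X$ and a majorant $s_n$ of $\nabla u_n$ have been constructed. Then $\|c\|_\infty^2s_n$ is a majorant of $-c\cdot\nabla u_n$. By Lemma 5(b) there is $u_{n+1}\in X_0$ with
$$(L+\lambda)u_{n+1}=-c\cdot\nabla u_n. \tag{5}$$
Define
$$s_{n+1}=\frac{s_n}4-\frac{|u_{n+1}|^2}{2\mu}.$$
By (4), $Ls_{n+1}\ge|\nabla u_{n+1}|^2\ge0$. On $\Gamma$ we have $s_{n+1}=s_n/4\ge0$, so $s_{n+1}\ge0$ in $\Omega$ by (C2). Thus $s_{n+1}$ is a majorant of $\nabla u_{n+1}$, and the construction continues.

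The recursion gives
$$0\le s_n\le4^{-n}s_0,\qquad |u_{n+1}|^2\le\tfrac\mu2\,4^{-n}s_0 .$$
By these bounds and Lemma 5(a), the series $u=\sum_{n\ge0}u_n$ converges in $C(\overline\Omega)$ and in $H^1_{\rm loc}$. So $u\in X$ and $u|_\Gamma=\varphi$. Summing (5) and adding the equation for $u_0$ gives $Bu=f_0-\operatorname{div}f$.

**Membership in $H^1_0$.** Let $\varphi=0$ and $f_0\in L^p$. Lemma 3 for $L+\lambda$ shows inductively that every $u_n$ lies in $H^1_0$. We may therefore test (5) with $\bar u_{n+1}$, which gives
$$\mu\|\nabla u_{n+1}\|_2^2\le\|c\|_\infty\|\nabla u_n\|_2\|u_{n+1}\|_2-\lambda\|u_{n+1}\|_2^2\le\tfrac\mu4\|\nabla u_n\|_2^2 .$$
Hence the series also converges in $H^1_0$. This proves Proposition 4, and with it Theorem 2. ∎

## References

Statement numbers for [AE] and [AES] refer to the arXiv versions.

[AB] W. Arendt and Ph. Bénilan, *Wiener regularity and heat semigroups on spaces of continuous functions*, in: Topics in Nonlinear Analysis, Progr. Nonlinear Differential Equations Appl. 35, Birkhäuser, 1999, 29–49.

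[AE] W. Arendt and A. F. M. ter Elst, *The Dirichlet problem without the maximum principle*, Ann. Inst. Fourier 69 (2019), 763–782. arXiv:1803.07357.

[AES] W. Arendt, A. F. M. ter Elst and M. Sauter, *The Perron solution for elliptic equations without the maximum principle*, arXiv:2305.07714 (2023).

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[LSW] W. Littman, G. Stampacchia and H. F. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43–77.

[St] G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965), 189–257.
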